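# A contracting norm for diffusively excited granular media: uniqueness, elastic limit and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mischler and Mouhot proved that a homogeneous gas of weakly inelastic hard spheres in a heat bath has a unique steady state of given mass and momentum, and they described its elastic limit, its linearized spectrum and its stability. We give a short constructive proof of all these statements. The entropy balance brings every solution close to one Maxwellian, and near this Maxwellian the flow contracts an explicit norm. The resulting threshold on the inelasticity for global convergence does not depend on the initial datum.

**Mathematics Subject Classification**: 35Q20, 76P05, 76T25.

**Keywords**: inelastic Boltzmann equation; heat bath; uniqueness; elastic limit; spectral gap; contraction.

## 1. Introduction

### 1.1. The model and main result

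The steady velocity distributions $F\ge0$ on $\mathbb R^N$, $N\ge2$, of a heated granular gas are the solutions of
$$Q_\varepsilon(F,F)+\tau\Delta F=0,\qquad \int F=\rho,\qquad \int Fv=0. \tag{1.1}$$
Here $\tau,\rho>0$, and $\varepsilon=1-\alpha$, where $\alpha$ is the normal restitution coefficient. We use the symmetric form of the collision operator,
$$\int Q_\varepsilon(g,h)\,\psi=\frac12\iiint b(\hat u\cdot\sigma)\,|u|\,g_*h\,(\psi'+\psi'_*-\psi-\psi_*)\,d\sigma\,dv\,dv_*,$$
where $\sigma\in\mathbb S^{N-1}$, $u=v-v_*$, $\hat u=u/|u|$ and
$$v'=v-\tfrac{1+\alpha}4(u-|u|\sigma),\qquad v'_*=v_*+\tfrac{1+\alpha}4(u-|u|\sigma).$$
As in [MM], $b$ is Lipschitz, nondecreasing and convex, with $0<b_m\le b\le b_M$. Monotonicity and convexity enter only through Theorem 1.1. We put $b_0=\int b\,d\sigma$ and $b_1=\frac18\int(1-\hat u\cdot\sigma)\,b\,d\sigma$.

Collisions conserve mass and momentum. For the energy $E(h)=\int h|v|^2$ one has
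$$E(Q_\varepsilon(g,h))=-\varepsilon(2-\varepsilon)D(g,h),\qquad D(g,h)=b_1\iint g_*h\,|u|^3. \tag{1.2}$$
We start from the same existence result as [MM].

**Theorem 1.1** ([GPV, Theorem 5.2], [BGP, Theorem 1]). *For $\alpha\in(0,1)$, problem (1.1) has a nonnegative solution $F$ in the Schwartz class $\mathcal S$, with $\int Fe^{c|v|^{3/2}}<\infty$ for some $c>0$.*

Our first aim is a new proof of the main result of [MM].

**Theorem 1.2.** *There is a constructive $\alpha_*\in(0,1)$ such that, for all $\alpha\in[\alpha_*,1)$ and $\tau,\rho>0$, problem (1.1) has exactly one nonnegative solution with a finite third moment.*

### 1.2. Rescaled variables and elastic limit

Replacing $F$ by $r^NF(r\,\cdot)$ replaces $\tau$ by $r^{-3}\tau$. Following [MM], we therefore take $\tau=\rho\varepsilon$ and study
$$\partial_tf=Q_\varepsilon(f,f)+\rho\varepsilon\Delta f,\qquad f_0=f_{\rm in}. \tag{1.3}$$
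The substitution $f_t=\rho g_{\rho t}$ reduces everything to $\rho=1$, which we assume in all proofs.

Let $M_\theta$ be the centred Maxwellian of mass $1$ and temperature $\theta$. By (1.2), a steady state of mass $1$ satisfies
$$(2-\varepsilon)D(F,F)=2N. \tag{1.4}$$
At $\alpha=1$ this relation is kept as part of the stationary problem, as in [MM]. By the $H$-theorem the only solution is then $M:=M_{\bar\theta}$, where
$$\bar\theta=\frac12\Big(\frac{b_1}N\int M_1|v|^3\Big)^{-2/3},\qquad\text{so that}\qquad D(M_\theta,M_\theta)=N(\theta/\bar\theta)^{3/2}. \tag{1.5}$$
Set $\varphi=N^{-1}\partial_\theta M_\theta|_{\bar\theta}=(|v|^2-N\bar\theta)M/(2N\bar\theta^2)$. Differentiation in $\theta$ gives
$$E(\varphi)=1,\qquad Q_0(M,\varphi)=0,\qquad 4D(M,\varphi)=\kappa:=3/\bar\theta. \tag{1.6}$$

### 1.3. Earlier work

The proof in [MM] adapts the long companion paper [MM2]. It uses uniform Sobolev bounds, uniform pointwise lower bounds, Villani's entropy production inequality, estimates of differences of steady states in strong norms, and the $L^1$ spectral theory of [Mo]. For rough data it also splits the solution into a smooth part and a decaying part.

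Later papers keep much of this scheme. Alonso and Lods [AL] treat variable restitution coefficients, and identify the elastic limit by compactness from uniform Sobolev bounds. Tristani [Tr] improves the semigroup estimates by perturbing those of [GMM], taking uniqueness from [MM]. Particle baths are studied in [BCL, CL].

### 1.4. Notation

A *density* is a nonnegative function of mass $1$ and momentum $0$. Its temperature is $\theta(f)=E(f)/N$.

A *weight* is a function $w=\langle v\rangle^qe^{a\langle v\rangle^s}$ with $q,a\ge0$ and $0<s\le1$, where $\langle v\rangle^2=1+|v|^2$. The norm of $L^1(w)$ is $\|h\|_w=\int|h|w$. For $w=\langle v\rangle^q$ we write $L^1_q$ and $\|h\|_q$, so that $\|h\|_0$ is the $L^1$ norm. The functions of $L^1(w)$ with zero mass and momentum form the space $\mathbb L^1(w)$. The Fréchet space $\mathcal Y_a\subset\mathcal S$ consists of the functions whose derivatives of all orders lie in $L^1(\langle v\rangle^qe^{a\langle v\rangle})$ for every $q$.

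Constants $c,C$ are positive and constructive. They may depend on $N$, $b$, the weight and the order of differentiation, but not on $\varepsilon$.

For any norm we write
$$[h,g]=\lim_{t\downarrow0}t^{-1}\big(\|h+tg\|-\|h\|\big),$$
with the subscript of that norm. This bracket is subadditive in $g$, satisfies $|[h,g]|\le\|g\|$, and obeys $[h,g+zh]=[h,g]+z\|h\|$ for real $z$. Along a $C^1$ curve, the right derivative of $\|h_t\|$ is $[h_t,\partial_th_t]$.

### 1.5. Summary of the results

The next theorem contains Theorem 1.2 and the detailed five-part theorem of [MM, Section 1.5].

**Theorem 1.3.** *There are constructive $\varepsilon_*,\bar a,\lambda>0$ such that the following holds for $0\le\varepsilon\le\varepsilon_*$ and $\rho>0$, with constants that may depend on $\rho$.*

*(i) If $\varepsilon>0$, then for each $\tau>0$ problem (1.1) has exactly one nonnegative solution in $L^1_3$. We call it $F_\varepsilon$ when $\tau=\rho\varepsilon$, and we set $F_0=\rho M$.*

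*(ii) The map $\varepsilon\mapsto F_\varepsilon$ is $C^1$ from $[0,\varepsilon_*]$ to $\mathcal Y_{\bar a}$.*

*(iii) Let $w$ be any weight with $a>0$ and $s<1$. The operator $\mathcal L=2Q_\varepsilon(F_\varepsilon,\cdot)+\rho\varepsilon\Delta$, with domain $\{h:\langle v\rangle h,\ \varepsilon\Delta h\in L^1(w)\}$, is closed and generates a semigroup on $\mathbb L^1(w)$. Its spectrum in $\{\operatorname{Re}z>-\rho\lambda\}$ is one real, algebraically simple eigenvalue*
$$\mu_\varepsilon=-3\rho\varepsilon/\bar\theta+O(\varepsilon^2),$$
*which is independent of $w$ and negative for $\varepsilon>0$. The eigenfunction normalized by $\|\phi_\varepsilon\|_2=1$ and $\phi_\varepsilon(0)<0$ satisfies $\phi_\varepsilon=\varphi/\|\varphi\|_2+O(\varepsilon)$ in $\mathcal Y_{\bar a}$. The spectral projection $\Pi$ satisfies*
$$\|e^{t\mathcal L}h-e^{\mu_\varepsilon t}\Pi h\|_w\le Ce^{-\rho\lambda t}\|h\|_w .$$

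*(iv) If $\varepsilon>0$ and $0\le f_{\rm in}\in L^1_2$ has mass $\rho$ and momentum $0$, the solution of (1.3) satisfies*
$$\|f_t-F_\varepsilon\|_2\le C_*e^{\mu_\varepsilon t},\qquad C_*=C(1+E(f_{\rm in})).$$

*(v) For the same data, $f_t=F_\varepsilon+c(t)\phi_\varepsilon+r_t$ with*
$$|c(t)|\le C_*e^{\mu_\varepsilon t},\qquad \|r_t\|_2\le C_*e^{\frac32\mu_\varepsilon t}.$$
*There is also a constructive $q_*$ with the following property. For each $M_0$ there are a constructive $\varepsilon_{**}>0$ and, for $0<\varepsilon\le\varepsilon_{**}$, an explicit functional $\mathcal H$ such that, if $f_{\rm in}\in L^2$ and $\|f_{\rm in}\|_{q_*}\le M_0$, then $\mathcal H(f_t)$ decreases strictly as long as $f_t\ne F_\varepsilon$.*

**Remark 1.4.** In [MM] the threshold in (iv) depends on the size of the datum, and the rate is $(1-\eta)\mu_\varepsilon$. The expansion in (v) requires smooth data there, and the Liapunov functional requires a pointwise lower bound.

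### 1.6. Method of proof and plan of the paper

We use none of the tools listed in Section 1.3. Besides Theorem 1.1 and textbook functional analysis, we quote two classical facts.

**(A)** *In $L^2(M^{-1})$, the elastic operator $L_0=2Q_0(M,\cdot)$ with domain $\{h:\langle v\rangle h\in L^2(M^{-1})\}$ is self-adjoint and nonpositive. Its kernel is spanned by $M$, $v_iM$, $|v|^2M$, and it has a constructive spectral gap.* This goes back to Hilbert and Grad, and the explicit gap is due to [BM].

**(B)** *Stam's inequality* [St]: *for a probability density $f$, the entropy $H(f)=\int f\log f$ and the Fisher information $I(f)=\int|\nabla f|^2/f$ satisfy $I(f)\ge2\pi eN\,e^{2H(f)/N}$.* It is needed only in Section 6.

Section 2 gives elementary estimates on the collision operator. In Section 3 we show that $|\theta(f)-\bar\theta|+\varepsilon^\gamma H(f)$ decreases until $f$ is close to $M$. The Fisher information dissipated by the bath supplies all the regularity this requires.

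In Section 4 we build a norm that the flow contracts near $M$, which gives uniqueness. The main device is to place a fixed mollifier inside the norm. The singular terms $\varepsilon\Delta$ and $Q_\varepsilon-Q_0$ then act only on smooth test functions, where they are $O(\varepsilon)$. The same estimates give (ii) in Section 4, (iii) in Section 5, and (iv)–(v) in Section 6. The appendix treats the Cauchy problem.

Several ideas are borrowed:

- The scaling, the separation of the energy direction and the two-piece form of the Liapunov functional come from [MM, MM2].
- The entropy balance comes from [GPV], and Lemma 2.1 is a Povzner inequality in the style of [GPV, BGP].
- Characterizing Maxwellians by rotations of $u$ is Boltzmann's argument, made quantitative by Desvillettes [De]. We finish it with Stein's equation for the Gaussian.
- The splitting of $L_0$ follows [Mo, GMM], and norms containing a time integral of the semigroup are used in [GMM].
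- Combining a strong estimate with a weak perturbation bound is in the spirit of Keller and Liverani [KL].

## 2. Estimates on the collision operator

From now on $\rho=1$ and $0\le\varepsilon\le1/2$. For a density $P$ we write
$$\mathcal L_Ph=2Q_\varepsilon(P,h)+\varepsilon\Delta h=\mathcal K_Ph-\nu_Ph+\varepsilon\Delta h,$$
$$\nu_P=b_0|\cdot|*P,\qquad \int\psi\,\mathcal K_Ph=\iiint b|u|\,P_*h\,(\psi'+\psi_*'-\psi_*).$$
Jensen's inequality gives $\nu_P\ge b_0|v|$. For $P=M$ we denote these objects by $L_\varepsilon$, $K_\varepsilon$, $\nu$, and we have $\nu\ge c\langle v\rangle$. The *domain* in $L^1(w)$ always means $\{h:\langle v\rangle h,\ \varepsilon\Delta h\in L^1(w)\}$.

### 2.1. Elementary bounds

Since $w',w_*'\le Cww_*$ and $|u|\le\langle v\rangle\langle v_*\rangle$, for all $g,h$ we have
$$\|Q_\varepsilon(g,h)\|_w+\|\mathcal K_gh\|_w\le C\|g\|_{w\langle v\rangle}\|h\|_{w\langle v\rangle}. \tag{2.1}$$
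These bilinear operators commute with translations, so they obey the Leibniz rule. Each $\varepsilon$-derivative of the weak form puts one derivative on $\psi$ and produces a factor $O(|u|)$. Thus $\partial_\varepsilon^jQ_\varepsilon$ is a sum of $j$-th order derivatives of translation-invariant bilinear operators that satisfy (2.1) with $j$ more powers of $\langle v\rangle$. By the Leibniz rule,
$$(\varepsilon,g,h)\mapsto Q_\varepsilon(g,h)\in\mathcal Y_a\ \text{ is smooth, with derivatives bounded for $g,h$ bounded in }\mathcal Y_a. \tag{2.2}$$

Since $\Delta w\le Cw$, the heat semigroup has norm at most $e^{Ct}$ on $L^1(w)$. Hence, for $h$ in the domain,
$$[h,\varepsilon\Delta h-\nu_Ph]_w\le C\varepsilon\|h\|_w-\|\nu_Ph\|_w. \tag{2.3}$$

### 2.2. Large velocities

**Lemma 2.1.** *There is a constructive integer $k\ge2$ such that, for every weight with $q\ge k$ or $a>0$,*
$$|u|\int b\,(w'+w_*')\,d\sigma\le\frac{b_0}4|u|(w+w_*)+Cww_*\min(\langle v\rangle,\langle v_*\rangle)^{2-q}.$$
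*For $q=k$ and $s=1$, the constant is uniform in $a\in[0,1]$.*

*Proof.* Assume $x=\langle v\rangle^2\ge y=\langle v_*\rangle^2$, and write $w=W(x)$. Let $n$ be the direction of $v+v_*$. The elastic post-collisional velocities $\frac12(v+v_*\pm|u|\sigma)$ have squared length at most $\frac12(1+|n\cdot\sigma|)(|v|^2+|v_*|^2)$. Each of $v',v_*'$ is a convex combination of one of these, with coefficient $1-\varepsilon/2\ge\frac12$, and of $v$ or $v_*$. Hence $\langle v'\rangle^2,\langle v'_*\rangle^2\le t(x+y)$ with $t=(3+|n\cdot\sigma|)/4$, and
$$\int b\,(w'+w_*')\,d\sigma\le W(x+y)\cdot2b_M\int t^{q/2}e^{-a(1-t^{s/2})(x+y)^{s/2}}d\sigma .$$
As $t<1$ almost everywhere, the factor multiplying $W(x+y)$ is at most $b_0/4$ if $q\ge k$ with $k$ large, or if $a>0$ and $x$ is large. For bounded $x$ the lemma is trivial.

Finally $(\log W)'\le Cx^{-1/2}$ on $[x,\infty)$, and $W(x+y)\le2^{q/2}ww_*y^{-q/2}$. Since $|u|\le2\sqrt x$,
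$$|u|\big(W(x+y)-W(x)\big)\le Cy\,W(x+y)\le Cww_*y^{1-q/2}.\qquad\square$$

We fix this $k$. For the weights of Lemma 2.1 and densities $f,P$, integration gives
$$\int\big(Q_\varepsilon(f,f)+\varepsilon\Delta f\big)w\le-\tfrac34b_0\|f\|_{w\langle v\rangle}+C\|f\|_w\|f\|_{w\langle v\rangle^{2-q}}, \tag{2.4}$$
$$\|\mathcal K_Ph\|_w\le\tfrac14\|\nu_Ph\|_w+C\|P\|_{w\langle v\rangle^2}\|h\|_w. \tag{2.5}$$
By (2.3) and (2.5), with $C$ depending on a bound for $\|P\|_{w\langle v\rangle^2}$,
$$[h,\mathcal L_Ph]_w\le-\tfrac12b_0\|h\|_{w\langle v\rangle}+C\|h\|_0. \tag{2.6}$$
There is also a constructive $R$ such that
$$\|\mathbf 1_{|v|>R}K_\varepsilon h\|_q\le\tfrac12\|\nu h\|_q\qquad(q=k,\ k+1). \tag{2.7}$$
Indeed, (2.5) gives this for the part of $h$ supported in $\{|v|>R_1\}$ if $R_1$ is large. For the remaining part, (2.1) bounds the left side by $CR^{-1}\|h\|_{q+2}\le CR^{-1}\langle R_1\rangle\|\nu h\|_q$.

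**Lemma 2.2.** *If a linear operator $K$ satisfies $\|Kh\|_w\le\frac34\|\nu_Ph\|_w+C\|h\|_w$, then $K-\nu_P+\varepsilon\Delta$, on the domain above, generates a $C_0$-semigroup on $L^1(w)$.*

*Proof.* For large real $z$, (2.3) gives
$$(z-C)\|h\|_w+\|\nu_Ph\|_w\le\|(z+\nu_P-\varepsilon\Delta)h\|_w.$$
The operator on the right is onto. To see this, take a nonnegative source, solve with the bounded potential $\min(\nu_P,n)$, and pass to the decreasing limit using the same bound. By a Neumann series, $z+\nu_P-\varepsilon\Delta-K$ is onto for large $z$. The Lumer–Phillips theorem and (2.3) conclude the proof. $\square$

### 2.3. Mollification

Fix a smooth even probability density $\zeta$ supported in the unit ball. For $0<\delta\le1$ put $\zeta_\delta=\delta^{-N}\zeta(\cdot/\delta)$ and $h^\delta=h*\zeta_\delta$.

**Lemma 2.3.** *One has*
$$\|K_\varepsilon h-(K_\varepsilon h)^\delta\|_0\le C\delta^{1/5}\|h\|_1, \tag{2.8}$$
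$$\|(K_\varepsilon h)^\delta-K_0h^\delta\|_k+\|(L_\varepsilon h)^\delta-L_0h^\delta\|_k\le C(\delta+\varepsilon\delta^{-2})\|h\|_{k+2}. \tag{2.9}$$

*Proof. Step 1. Proof of (2.8).* Let $\psi$ be smooth with $|\psi|\le1$. Then $\chi=\psi-\psi^\delta$ satisfies $|\chi|\le2$ and $\chi=\operatorname{div}\Psi$, where
$$\Psi(v)=\int\!\!\int_0^1\zeta_\delta(z)\,z\,\psi(v-tz)\,dt\,dz,\qquad|\Psi|\le\delta.$$
Each of $v',v_*',v_*$ has the form $v+T(u)$, with $T(u)=-p(u+r|u|\sigma)$, $\frac14\le p\le1$ and $|r|\le1$. So it suffices to prove
$$\Big|\iint b|u|\,M(v-u)\,\chi(v+T(u))\,du\,d\sigma\Big|\le C\delta^{1/5}\langle v\rangle.$$

Split $b=\tilde b+(b-\tilde b)$, where $0\le\tilde b\le b$ is $C/\varsigma$-Lipschitz, vanishes for $|\hat u\cdot\sigma|\ge1-\varsigma$, and equals $b$ for $|\hat u\cdot\sigma|\le1-2\varsigma$. The part $b-\tilde b$ lives on a set of $\sigma$ of measure at most $C\varsigma^{1/2}$, so it contributes at most $C\varsigma^{1/2}\langle v\rangle$.

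For the part $\tilde b$, write
$$\chi(v+T(u))=\operatorname{tr}\big(d_u[\Psi(v+T(u))]\,(dT)^{-1}\big),\qquad (dT)^{-1}=-\frac1p\Big(\mathrm{Id}-\frac{r\,\sigma\otimes\hat u}{1+r\,\hat u\cdot\sigma}\Big).$$
The matrix $|u|\tilde b\,(dT)^{-1}$ is bounded by $C|u|/\varsigma$ and is $C\varsigma^{-2}$-Lipschitz in $u$. One integration by parts in $u$ bounds this contribution by $C\delta\varsigma^{-2}\langle v\rangle$. Take $\varsigma=\delta^{2/5}/2$.

*Step 2. Proof of (2.9).* If $|\psi|\le\langle v\rangle^k$, then $|\nabla^j\psi^\delta|\le C\delta^{-j}\langle v\rangle^k$. Replacing $\varepsilon$ by $0$ moves $v'$ and $v'_*$ by at most $\varepsilon|u|/2$. Testing against $\psi^\delta$ therefore gives
$$\|((K_\varepsilon-K_0)h)^\delta\|_k+\|(\varepsilon\Delta h)^\delta\|_k\le C\varepsilon\delta^{-2}\|h\|_{k+2}.$$
By translation invariance,
$$(L_0h)^\delta-L_0h^\delta=2\int\zeta_\delta(z)\,Q_0\big(M(\cdot-z)-M,\ h(\cdot-z)\big)\,dz .$$
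By (2.1), this has norm at most $C\delta\|h\|_{k+1}$ in $L^1_k$. The same argument applies to $K_0$. $\square$

## 3. Quantification of the elastic limit

In this section $\varepsilon>0$. By Lemma A.1, solutions of (1.3) are $C^1$ in $t>0$ with values in $\mathcal S$. In particular, steady states in $L^1_3$ belong to $\mathcal S$. Differential inequalities involving $H$ are meant in integrated form. Set
$$V(f)=|\theta(f)-\bar\theta|+\varepsilon^\gamma H(f),\qquad\gamma=\frac1{8N+12}.$$

**Proposition 3.1.** *On any time interval where $\|f_t\|_{2k+4}\le A$,*
$$\frac1\varepsilon\frac d{dt}V(f_t)\le-c_A\|f_t-M\|_{k+2}+C_A\varepsilon^\gamma. \tag{3.1}$$
*Every steady state $F\in L^1_3$ satisfies $\|F\|_q\le C_q$ for all $q$, and $\|F-M\|_{k+2}\le C\varepsilon^\gamma$.*

*Proof.* In Steps 1–4 the constants may depend on $A$, and $\theta=\theta(f)$.

*Step 1. The entropy balance.* Fix the value of $\hat u\cdot\sigma$. The collision then preserves $v+v_*$ and multiplies $|u|$ by a constant in $[\alpha,1]$. By rotation invariance, the direction of $v'-v'_*$ is uniformly distributed when $(\hat u,\sigma)$ is. Polar coordinates in $u$ thus give, for $\Phi\ge0$,
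$$\iiint b\,\Phi(v',v_*')\le\alpha^{-N}b_0\iint\Phi. \tag{3.2}$$

Let $G=ff_*$, $G'=f'f_*'$, and
$$J=I(f)+\frac1{2\varepsilon}\iiint b|u|\big(\sqrt{G'}-\sqrt G\big)^2.$$
Test (1.3) against $\log(f+\iota)$ and let $\iota\downarrow0$ by monotone convergence. Since $\log x\le2\sqrt x-2$, we have $G\log(G'/G)\le G'-G-(\sqrt{G'}-\sqrt G)^2$. Using (3.2) with $\Phi=|u|G$, we obtain
$$\frac1\varepsilon\frac{dH}{dt}+J\le\frac{\alpha^{-N-1}-1}{2\varepsilon}\,b_0\iint|u|G\le C\|f\|_1. \tag{3.3}$$
The constant in (3.3) does not depend on $A$.

*Step 2. $G$ is almost invariant under rotations of $u$.* Put $\Omega=(1+|v|^2+|v_*|^2)^{1/2}$ and $r=\sqrt{\varepsilon J}$. A collision changes $\Omega$ and $|u|$ by a factor at most $2$. So the Cauchy–Schwarz inequality and (3.2) give
$$\iiint\Omega|u|\,|G'-G|\le Cr.$$
Let $G_0'$ be the value of $G$ at the elastic post-collisional velocities. Differentiate $G'$ with respect to the restitution coefficient, and apply (3.2) at each intermediate value of that coefficient. Since $\|\nabla f\|_3^2\le I(f)\|f\|_6$, this gives
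$$\iiint\Omega|u|\,|G'-G_0'|\le C\varepsilon\iint\Omega^3|\nabla G|\le C\varepsilon\sqrt{I(f)}\le Cr.$$
The average $\bar G$ of $G'_0$ over $\sigma$ depends only on $v+v_*$ and $|u|$, and we have shown that
$$\iint\Omega|u|\,|G-\bar G|\le Cr. \tag{3.4}$$

*Step 3. $f$ is almost Maxwellian.* Choose coordinates in which $\int fv_iv_j=\theta_i\delta_{ij}$. For $i\ne j$, the vector field
$$Z=u_i(\partial_{v_j}-\partial_{v_{*j}})-u_j(\partial_{v_i}-\partial_{v_{*i}})$$
rotates $u$ and fixes $v+v_*$. Hence $\iint\bar G\,Z\Psi=0$. For $\Psi=v_{*i}\psi(v)$ we have
$$Z\Psi=u_iv_{*i}\partial_j\psi-u_jv_{*i}\partial_i\psi+u_j\psi .$$
Integrating against $G$ and using (3.4), we find
$$\Big|\int f\,(v_j\psi-\theta_i\partial_j\psi)\Big|\le Cr\,\sup\big(|\nabla\psi|+|\psi|/\langle v\rangle\big).$$

The choice $\psi=v_j$ gives $|\theta_j-\theta_i|\le Cr$, so $|\theta_i-\theta|\le Cr$. The choice $\psi=e^{-\mathrm i\xi\cdot v}$ then gives $|\nabla\hat f+\theta\xi\hat f|\le Cr\langle\xi\rangle$. The Fourier transform of $d=f-M_\theta$ satisfies the same inequality and vanishes at $0$. Integrating along rays, we get $|\hat d|\le Cr\langle\xi\rangle^2$, and therefore $\sup|d^\delta|\le Cr\delta^{-N-2}$.

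From $N=-\int v\cdot\nabla f$ we get $I(M_\theta)=N/\theta\le I(f)$. Hence $\|d-d^\delta\|_0\le\delta\|\nabla d\|_0\le2\delta\sqrt J$. The region $|v|>1/\delta$ contributes at most $C\delta$ to $\|d\|_0$. Altogether,
$$\|d\|_0\le C\big(\sqrt\varepsilon\,\delta^{-2N-2}+\delta\big)\sqrt{1+J}.$$
Take $\delta=\varepsilon^{2\gamma}$ and use $\|d\|_{k+2}^2\le\|d\|_0\|d\|_{2k+4}$. This yields
$$\|f-M_\theta\|_{k+2}\le C\varepsilon^\gamma\sqrt{1+J}. \tag{3.5}$$

*Step 4. The temperature.* By (1.2), (1.5) and (3.5),
$$\frac1\varepsilon\frac{d\theta}{dt}=2-\frac{2-\varepsilon}ND(f,f)=2-2(\theta/\bar\theta)^{3/2}+O\big(\varepsilon^\gamma\sqrt{1+J}\big).$$
We have $|x^{3/2}-1|\ge|x-1|$ for $x\ge0$, and $\|M_\theta-M\|_{k+2}\le C|\theta-\bar\theta|$. Using (3.5) again and adding $\varepsilon^\gamma$ times (3.3), we get
$$\frac1\varepsilon\frac{dV}{dt}\le-c\|f-M\|_{k+2}+\varepsilon^\gamma\big(C\sqrt{1+J}-J\big).$$
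The last bracket is bounded above, which proves (3.1).

*Step 5. Steady states.* Jensen's inequality gives $D(F,F)\ge b_1E(F)^{3/2}$, so (1.4) bounds the energy. For $q\ge k$, (2.4) then gives $\|F\|_q^{1+1/q}\le\|F\|_{q+1}\le C\|F\|_q$. Finally, apply (3.1) to the constant solution $F$. $\square$

## 4. Uniqueness and regularity of the path of stationary solutions

### 4.1. Uniqueness

Let $X=\mathbb L^1(\langle v\rangle^{k+1})$.

**Proposition 4.1.** *There are an equivalent norm $\|\cdot\|_X$ on $X$ and a number $\eta_0>0$, both constructive and independent of $\varepsilon$, with the following property. If $P$ is a density with $\eta:=\varepsilon+\|P-M\|_{k+2}\le\eta_0$, then for every $h\in X$ in the domain,*
$$[h,\mathcal L_Ph]_X\le-\tfrac78\kappa\varepsilon\|h\|_X .$$

*Proof of Theorem 1.2 and Theorem 1.3 (i).* Existence is Theorem 1.1. Let $F,\tilde F$ be two steady states, and put $P=(F+\tilde F)/2$ and $h=F-\tilde F$. Then $\mathcal L_Ph=0$. By Proposition 3.1, $\eta\le C\varepsilon^\gamma\le\eta_0$ when $\varepsilon$ is below a constructive threshold. Proposition 4.1 gives $h=0$. $\square$

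*Proof of Proposition 4.1. Step 1. Decay of the elastic semigroup.* By (2.5) and Lemma 2.2, $L_0$ generates a semigroup on $L^1_k$. It extends the semigroup given by (A), because its generator does. Put $\mathsf Ah=\mathbf 1_{|v|\le R}(K_0h)^{\delta_0}$. By (2.7) and (2.8), for a small fixed $\delta_0$,
$$\|(K_0-\mathsf A)h\|_k\le\tfrac34\|\nu h\|_k.$$
Hence $\mathsf B=L_0-\mathsf A$ generates a semigroup with $\|e^{t\mathsf B}h\|_k\le e^{-ct}\|h\|_k$. Also, $\mathsf A$ is bounded from $L^1_k$ to $L^2(M^{-1})\subset L^1_k$.

Let $\pi$ be the orthogonal projection of $L^2(M^{-1})$ onto $(\ker L_0)^\perp$. Since $1-\pi$ involves only moments of order at most $2$, $\pi$ extends boundedly to $L^1_k$, and it commutes with $e^{tL_0}$. Duhamel's formula gives
$$e^{tL_0}\pi h=\pi e^{t\mathsf B}h+\int_0^te^{(t-t')L_0}\pi\,\mathsf Ae^{t'\mathsf B}h\,dt'.$$
Applying (A) under the integral, we get $\|e^{tL_0}\pi h\|_k\le Ce^{-ct}\|h\|_k$. On functions with zero mass, momentum and energy we can therefore define the norm $p(g)=\int_0^\infty\|e^{tL_0}g\|_k\,dt$. It satisfies
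$$p(g)\le C\|g\|_k,\qquad[g,L_0g]_p=-\|g\|_k\quad(g\in L^1_{k+1}). \tag{4.1}$$

*Step 2. Functions of zero energy.* For $h\in X$ write $h^\perp=h-E(h)\varphi$, and let $X^\perp=\{g\in X:E(g)=0\}$. Mollification preserves $X^\perp$. Let $g\in X^\perp$ be in the domain, and put $\omega=\delta^{1/5}+\varepsilon\delta^{-2}$. By (1.2), $(L_\varepsilon g)^\perp-L_\varepsilon g$ is $\varphi$ times a number of size $O(\varepsilon\|g\|_3)$.

Lemma 2.3 and (2.1) give $\|K_\varepsilon g\|_0\le C\|g^\delta\|_k+C\omega\|g\|_{k+2}$. Hence, by (2.3) and (2.7),
$$\begin{aligned}[g,(L_\varepsilon g)^\perp]_{k+1}&\le-\tfrac12\|\nu g\|_{k+1}+\langle R\rangle^{k+1}\|K_\varepsilon g\|_0+C\varepsilon\|g\|_{k+1}\\&\le-(c_1-C\omega)\|g\|_{k+2}+C_1\|g^\delta\|_k .\end{aligned}$$
On the other hand, (4.1) and (2.9) give
$$\big[g^\delta,((L_\varepsilon g)^\perp)^\delta\big]_p\le-\|g^\delta\|_k+C\omega\|g\|_{k+2}.$$
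None of these constants depends on $\delta$. The terms in $\|g^\delta\|_k$ cancel for the norm
$$\mathcal N(g)=\|g\|_{k+1}+C_1\int_0^\infty\|e^{tL_0}g^\delta\|_k\,dt,$$
which is equivalent to $\|g\|_{k+1}$. Fix $\delta$ small. For all small $\varepsilon$ we obtain
$$[g,(L_\varepsilon g)^\perp]_{\mathcal N}\le-\tfrac12c_1\|g\|_{k+2}.$$

*Step 3. The energy direction.* Write $h=e\varphi+g$, with $e=E(h)$ and $g=h^\perp$. Then
$$\mathcal L_Ph=L_\varepsilon g+eL_\varepsilon\varphi+2Q_\varepsilon(P-M,h),$$
and $L_\varepsilon\varphi=O(\varepsilon)$ by (1.6) and (2.2). For $\eta$ small, Step 2 and (2.1) give
$$[g,(\mathcal L_Ph)^\perp]_{\mathcal N}\le-c\|g\|_{k+2}+C\eta|e|\le-2\lambda\,\mathcal N(g)+C\eta|e|, \tag{4.2}$$
for a constant $\lambda\in(0,b_0/4]$ that we now fix. Put $\ell_P(h)=2(2-\varepsilon)D(P,h)$. By (1.2) and (1.6),
$$E(\mathcal L_Ph)=-\varepsilon\,\ell_P(h),\qquad|\ell_P(h)-\kappa e|\le C_2\big(\eta|e|+\mathcal N(g)\big). \tag{4.3}$$

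Define
$$\|h\|_X=\max\big(|e|,\ \Lambda\,\mathcal N(g)\big),\qquad\Lambda=16C_2/\kappa .$$
The bracket of a maximum is the largest bracket among the terms that attain it. Let $h\ne0$. If $|e|$ attains the maximum, (4.3) bounds its bracket by $-\varepsilon(\kappa-C_2\eta-\kappa/16)\|h\|_X$. If $\Lambda\mathcal N(g)$ attains it, (4.2) bounds its bracket by $-(2\lambda-C\Lambda\eta)\|h\|_X$. Both bounds are at most $-\frac78\kappa\varepsilon\|h\|_X$ when $\eta_0$ is small. $\square$

Below we decrease $\eta_0$ and $\varepsilon_*$ finitely many times, independently of weights and initial data.

### 4.2. Regularity of the path

Uniform regularity now follows from the linear estimates. Put $m(h)=|\int h|+|\int hv|+|\ell_P(h)|$.

**Lemma 4.2.** *Let $P$ belong to a bounded set of densities in $\mathcal Y_a$, with $\eta\le\eta_0$. Let $z\in[-\eta_0,\eta_0]$, and let $w=\langle v\rangle^qe^{a\langle v\rangle}$ with $q\ge k+1$. Then for $h\in\mathcal Y_a$ and $j\ge0$,*
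$$\sum_{|\beta|\le j}\|\partial^\beta h\|_{w\langle v\rangle}\le C\sum_{|\beta|\le j}\|\partial^\beta(\mathcal L_P-z)h\|_w+C\,m(h). \tag{4.4}$$
*For $j=0$, the constant depends on $P$ only through a bound for $\|P\|_{w\langle v\rangle^2}$.*

*Proof.* For $h\in X$, (4.2) and (4.3) give
$$\|g\|_{k+2}\le C\|(\mathcal L_P-z)h\|_{k+1}+C\eta_0\big(|e|+\|g\|_{k+1}\big),\qquad|e|\le C|\ell_P(h)|+C\|g\|_{k+1}.$$
For small $\eta_0$ it follows that $\|h\|_{k+2}\le C\|(\mathcal L_P-z)h\|_{k+1}+Cm(h)$. This extends to any $h$ by subtracting $(\int h)M-(\int hv)\cdot\nabla M$. Together with (2.6), it proves the case $j=0$.

For $j\ge1$, apply this case to $\partial^\beta h$ and use induction. The commutator of $\partial^\beta$ and $\mathcal L_P$ involves only lower derivatives of $h$ and is bounded by (2.1). An integration by parts gives $m(\partial_ih)\le C\|h\|_2$. $\square$

*Proof of Theorem 1.3 (ii). Step 1. An exponential moment.* We use a continuity argument similar to that of [ACGM]. Let $F=F_\varepsilon$ with $\varepsilon>0$, let $w=\langle v\rangle^ke^{a\langle v\rangle}$, and put $Y(a)=\|F\|_w$. By Theorem 1.1, $Y$ is finite and continuous on $[0,1]$. By Proposition 3.1, $Y(0)\le C_k$. From (2.4) we get $\|F\|_{w\langle v\rangle}\le C_3Y(a)^2$, so for every $S\ge1$,
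$$Y(a)\le e^{aS}C_k+C_3Y(a)^2/S.$$
Take $S=\max(1,16C_3C_k)$. For $a\le1/S$ the value $Y(a)=4C_k$ is impossible, so $Y(1/S)<4C_k$. Set $\bar a=1/(2S)$ and $\mathcal Y=\mathcal Y_{\bar a}$.

*Step 2. Derivatives.* For fixed $\varepsilon>0$, the operator $(1-\varepsilon\Delta)^{-1}$ gains one derivative in $L^1(\langle v\rangle^qe^{\bar a\langle v\rangle})$, because $\bar a<\varepsilon^{-1/2}$. The identity $F=(1-\varepsilon\Delta)^{-1}(F+Q_\varepsilon(F,F))$ thus shows that $F\in\mathcal Y$. For $|\beta|\ge1$,
$$\mathcal L_F\partial^\beta F=-\sum_{0<\beta'<\beta}\binom\beta{\beta'}Q_\varepsilon(\partial^{\beta'}F,\partial^{\beta-\beta'}F).$$
By the case $j=0$ of (4.4) and induction, $F_\varepsilon$ is bounded in $\mathcal Y$ uniformly in $\varepsilon$.

*Step 3. Differentiability.* Put
$$\Phi_\varepsilon(f)=\big(Q_\varepsilon(f,f)+\varepsilon\Delta f,\ (2-\varepsilon)D(f,f)\big),\qquad T_{\varepsilon,P}=(\mathcal L_P,\ell_P).$$
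Then $\Phi_\varepsilon(F_\varepsilon)=(0,2N)$ on all of $[0,\varepsilon_*]$. For $d=(F_{\varepsilon'}-F_\varepsilon)/(\varepsilon'-\varepsilon)$ and $P=(F_\varepsilon+F_{\varepsilon'})/2$, this gives
$$T_{\varepsilon,P}\,d=-\frac{\Phi_{\varepsilon'}(F_{\varepsilon'})-\Phi_\varepsilon(F_{\varepsilon'})}{\varepsilon'-\varepsilon}.$$
The right side is bounded in $\mathcal Y\times\mathbb R$ by (2.2). So $d$ is bounded in $\mathcal Y$ by (4.4), and the path is Lipschitz. For any $\varepsilon_0\in[0,\varepsilon_*]$, the same identity now reads
$$T_{\varepsilon_0,F_{\varepsilon_0}}d=-(\partial_\varepsilon\Phi)_{\varepsilon_0}(F_{\varepsilon_0})+O\big(|\varepsilon-\varepsilon_0|+|\varepsilon'-\varepsilon_0|\big).$$
Apply (4.4) to the difference of two such quotients. It shows that $d$ converges in $\mathcal Y$ as $(\varepsilon,\varepsilon')\to(\varepsilon_0,\varepsilon_0)$. Since this joint limit exists at every $\varepsilon_0$, the path is $C^1$. $\square$

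## 5. Spectral study of the linearized problem

We prove Theorem 1.3 (iii). Let $F=F_\varepsilon$ and $\mathcal L=\mathcal L_F$. By (ii), $F=M+O(\varepsilon)$ and $\mathcal L\varphi=O(\varepsilon)$ in $\mathcal Y$.

Let $w$ be $\langle v\rangle^{k+1}$, or $\langle v\rangle^qe^{\bar a\langle v\rangle}$, or a weight as in (iii). In each case $\|F\|_{w\langle v\rangle^2}\le C$. By (2.5) and Lemma 2.2, $\mathcal L$ generates a semigroup on $L^1(w)$, and in particular it is closed. These semigroups agree on common data and preserve $\mathbb L^1(w)$.

*Step 1. The space $X$.* Put $\mathcal Ah=(\mathcal Lh^\perp)^\perp$ and $\Pi_0h=E(h)\varphi$. The difference
$$(\mathcal L-\mathcal A)h=E(h)\,\mathcal L\varphi+E(\mathcal Lh^\perp)\,\varphi$$
is a bounded operator on $X$, of norm $O(\varepsilon)$ by (4.3). So $\mathcal A$ generates a semigroup, which fixes $\varphi$ and preserves $X^\perp$. By (4.2),
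$$\|e^{t\mathcal A}(1-\Pi_0)h\|_X\le e^{-2\lambda t}\|h\|_X.$$
Hence the resolvent of $\mathcal A$ is uniformly bounded on the circle $|z|=\lambda$. By a Neumann series, the Riesz projection $\Pi$ of $\mathcal L$ for this circle exists and satisfies
$$\Pi=\Pi_0+O(\varepsilon). \tag{5.1}$$
It is real and has rank one. Thus $\phi=\Pi\varphi=\varphi+O(\varepsilon)$ satisfies $\mathcal L\phi=\mu\phi$ for a real $\mu$. Taking energies and using (4.3), we get $\mu E(\phi)=-\varepsilon\ell_F(\phi)$, that is,
$$\mu=-\kappa\varepsilon+O(\varepsilon^2).$$

Moreover, $e^{\mathcal L}(1-\Pi)=e^{\mathcal A}(1-\Pi_0)+O(\varepsilon)$ has norm at most $e^{-\lambda}$ for small $\varepsilon$. Iterating, we obtain
$$\|e^{t\mathcal L}(1-\Pi)h\|_X\le Ce^{-\lambda t}\|h\|_X. \tag{5.2}$$

*Step 2. Other weights.* Integrating (2.6) gives
$$\|e^{t\mathcal L}h\|_w\le e^{-2\lambda t}\|h\|_w+C\int_0^te^{-2\lambda(t-t')}\|e^{t'\mathcal L}h\|_0\,dt'. \tag{5.3}$$
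By (5.2), $e^{-\mu t}e^{t\mathcal L}\varphi\to\phi$ in $X$. By (5.3), this family is bounded in $L^1(w)$. Fatou's lemma gives $\|\phi\|_w\le C$, so $\Pi$ is bounded on $\mathbb L^1(w)$.

Applying (5.3) to $(1-\Pi)h$ now gives (5.2) in the norm $\|\cdot\|_w$. This is the semigroup estimate in (iii). It also places the spectrum of $\mathcal L$ on $\ker\Pi$ in $\{\operatorname{Re}z\le-\lambda\}$.

*Step 3. The eigenfunction.* If $\varepsilon=0$, then $\phi=\varphi$. If $\varepsilon>0$, the identity $\phi=(1-\varepsilon\Delta)^{-1}\big((1-\mu)\phi+2Q_\varepsilon(F,\phi)\big)$ shows that $\phi\in\mathcal Y$. We have
$$(\mathcal L-\mu)(\phi-\varphi)=O(\varepsilon)\ \text{ in }\mathcal Y,\qquad m(\phi-\varphi)=O(\varepsilon).$$
So (4.4) gives $\phi=\varphi+O(\varepsilon)$ in $\mathcal Y$. In particular $\phi(0)<0$ for small $\varepsilon$, and we take $\phi_\varepsilon=\phi/\|\phi\|_2$. $\square$

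## 6. Convergence to the stationary solution

We prove Theorem 1.3 (iv) and (v). Let $\varepsilon>0$, $F=F_\varepsilon$, $\mu=\mu_\varepsilon$ and $h_t=f_t-F$. We may assume that $\varepsilon+\|F-M\|_{k+2}\le\eta_0/2$.

**Lemma 6.1.** *For each $A$ there is $R_A>0$, independent of $\varepsilon$, with the following property. If $\|f_t\|_{2k+4}\le A$ for $t\ge t_0$ and $\|h_{t_0}\|_X<R_A$, then $e^{\frac78\kappa\varepsilon t}\|h_t\|_X$ is nonincreasing on $[t_0,\infty)$.*

*Proof.* We have $\partial_th=\mathcal L_Ph$ with $P=F+h/2$. Also $\|h\|_{k+2}^2\le\|h\|_0\|h\|_{2k+4}\le C_A\|h\|_X$. For $R_A$ small, Proposition 4.1 therefore applies as long as $\|h_t\|_X<R_A$, and it keeps $h_t$ in this ball. $\square$

*Step 1. Bounds independent of the datum.* By (1.2), (2.4), (3.3) and (B), for $q\ge k$,
$$\frac{dE}{dt}\le\varepsilon\big(2N-b_1E^{3/2}\big),\qquad\frac d{dt}\|f\|_q\le C\|f\|_2\|f\|_q-c\|f\|_q^{1+1/q},$$
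$$\frac{dH}{dt}\le\varepsilon\big(C\|f\|_1-ce^{2H/N}\big).$$
Each damping term is superlinear. The first inequality gives $E(f_t)\le\max(E(f_{\rm in}),C)$ for all $t$, and $E(f_t)\le C$ for $t\ge1/\varepsilon$. The other two then give $\|f_t\|_q\le C_q$ and $H(f_t)\le C$ for $t\ge2/\varepsilon$. Since $H(f)\ge H(M_{\theta(f)})$, we also have $|V(f_t)|\le C$ for such $t$.

*Step 2. Entering the ball.* Let $A=C_{2k+4}$, and integrate (3.1) over $[2/\varepsilon,(2+S)/\varepsilon]$. At some time $t_0$ in this interval,
$$\|f_{t_0}-M\|_{k+2}\le C(\varepsilon^\gamma+1/S).$$
With $S$ large and $\varepsilon_*$ small, both independent of the datum, we get $\|h_{t_0}\|_X<R_A$. Since $\varepsilon t_0\le C$, Lemma 6.1 gives $\|h_t\|_X\le Ce^{-\frac78\kappa\varepsilon t}$ for $t\ge t_0$.

*Step 3. The sharp rate.* Interpolate with the moment of order $16(k+2)$. Since $\frac78\cdot\frac{15}8>\frac32$, we find for $t\ge t_0$ and $\varepsilon$ small that
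$$\|Q_\varepsilon(h_t,h_t)\|_X\le C\|h_t\|_{k+2}^2\le C\|h_t\|_0^{15/8}\le Ce^{\frac32\mu t}.$$
By (5.1) and (1.2), the projection gains a factor $\varepsilon$:
$$\|\Pi Q_\varepsilon(h_t,h_t)\|_X\le C\varepsilon e^{\frac32\mu t}.$$
Now apply Duhamel's formula from time $t_0$ to $\partial_th=\mathcal Lh+Q_\varepsilon(h,h)$. Using (5.2) and $c\varepsilon\le|\mu|\le\lambda/2$, we obtain
$$\|\Pi h_t\|_X\le Ce^{\mu t}+C\varepsilon\int_{t_0}^te^{\mu(t-t')}e^{\frac32\mu t'}dt'\le Ce^{\mu t},$$
$$\|(1-\Pi)h_t\|_X\le Ce^{-\lambda(t-t_0)}+C\int_{t_0}^te^{-\lambda(t-t')}e^{\frac32\mu t'}dt'\le Ce^{\frac32\mu t}.$$

For $t\ge t_0$ set $c(t)\phi_\varepsilon=\Pi h_t$ and $r_t=(1-\Pi)h_t$. For $t<t_0$ set $c(t)=0$ and $r_t=h_t$. In the latter range $|\mu|t\le C$ and $\|h_t\|_2\le C(1+E(f_{\rm in}))$. This proves (iv) and the expansion in (v).

*Step 4. The Liapunov functional.* Let $q_*=2k+4$, and suppose that $f_{\rm in}\in L^2$ and $\|f_{\rm in}\|_{q_*}\le M_0$. By Step 1 and Lemma A.1, $\|f_t\|_{q_*}\le A$ for all $t\ge0$, with $A$ depending only on $M_0$. By interpolation, $h_t$ is continuous in $X$ up to $t=0$. Define
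$$\mathcal H(f)=\begin{cases}\|f-F\|_X&\text{if }\|f-F\|_X<R_A,\\ V(f)+1+R_A&\text{otherwise.}\end{cases}$$

Outside the ball, $\|f-M\|_{k+2}\ge cR_A-C\varepsilon$. So if $\varepsilon\le\varepsilon_{**}(M_0)$, then $V(f_t)$ decreases strictly there by (3.1), including from $t=0$ by Lemma A.1. For such $\varepsilon$ we also have $V(f_t)\ge-C_A\varepsilon^\gamma\ge-1$, so $\mathcal H$ drops when the solution enters the ball. By Lemma 6.1 the solution then stays in the ball, and $\mathcal H(f_t)$ decreases strictly while $f_t\ne F$. This completes the proof of Theorem 1.3. $\square$

## A. Appendix: The Cauchy problem

The following facts are standard; see [GPV, Sections 5 and 6]. We include the argument to cover our class of data. Here $\varepsilon\in(0,1/2]$ is fixed, and constants may depend on it and on a time horizon $T$.

**Lemma A.1.** *For every density $f_{\rm in}\in L^1_2$, equation (1.3) has a unique nonnegative mild solution in $C([0,\infty);L^1_2)\cap L^1_{\rm loc}([0,\infty);L^1_3)$. It belongs to $C^1((0,\infty);\mathcal S)$. Moreover, $\limsup_{t\downarrow0}\|f_t\|_q\le\|f_{\rm in}\|_q$ for $q\ge k$, and $\limsup_{t\downarrow0}H(f_t)\le H(f_{\rm in})$ if $f_{\rm in}\in L^2$.*

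*Proof. Step 1. Stability.* This is Di Blasio's argument [DB]. Collisions do not increase energy, so $\|\mathcal K_Ph\|_2\le\|\nu_Ph\|_2+2b_0\|P\|_3\|h\|_1$. By (2.3), two solutions satisfy
$$\frac d{dt}\|f-g\|_2\le C\|f+g\|_3\|f-g\|_2. \tag{A.1}$$
For mild solutions this holds in integrated form, by approximating the datum and the source of the heat equation and using the upper semicontinuity of the bracket. Uniqueness follows.

*Step 2. Data in $\mathcal S$.* Replace the factor $|u|$ in the collision rate by $\min(|u|,n)$. The resulting operator $Q^n$ is bounded on each $L^1_q$, and $Q^n(f,f)+nb_0f\int f\ge0$ for $f\ge0$. So Picard iteration gives a nonnegative solution. Its energy grows at most linearly, and Lemma 2.1 gives $\frac d{dt}\|f\|_q\le C\|f\|_2\|f\|_q$ uniformly in $n$. The solution is therefore global.

The truncation error is $O(1/n)$ in $L^1_2$. By (A.1) with this source, the approximations converge on $[0,T]$ to a solution with all moments bounded. Duhamel's formula, the Leibniz rule and the bound $\|\nabla e^{\varepsilon t\Delta}h\|_q\le Ct^{-1/2}\|h\|_q$ control its derivatives one order at a time. Hence $f\in C^1([0,\infty);\mathcal S)$.

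*Step 3. General data.* Take densities $f^n_{\rm in}\in\mathcal S$ converging to $f_{\rm in}$ in each of the spaces $L^1_q$, $L^2$ that contain it. The energy balance and the inequality $D(f,f)\ge b_1\int f|v|^3$ bound $\int_0^T\|f^n_t\|_3\,dt$. So (A.1) makes $f^n$ converge in $C([0,T];L^1_2)$ to a solution.

By (2.4), all moments of $f^n_t$ are bounded uniformly in $n$ for $t$ away from $0$. The Duhamel argument of Step 2 then gives regularity for $t>0$. Finally, the bounds $\|f_t^n\|_q\le e^{Ct}\|f_{\rm in}^n\|_q$ and $H(f^n_t)\le H(f^n_{\rm in})+Ct$, the second of which comes from (3.3), pass to the limit by lower semicontinuity. $\square$

## References

[ACGM] R. Alonso, J. A. Cañizo, I. Gamba, C. Mouhot, *A new approach to the creation and propagation of exponential moments in the Boltzmann equation*, Comm. Partial Differential Equations 38 (2013).

[AL] R. Alonso, B. Lods, *Uniqueness and regularity of steady states of the Boltzmann equation for viscoelastic hard-spheres driven by a thermal bath*, arXiv:1112.0096.

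[BCL] M. Bisi, J. A. Cañizo, B. Lods, *Uniqueness in the weakly inelastic regime of the equilibrium state of the inelastic Boltzmann equation driven by a particle bath*, arXiv:1106.2698.

[BGP] A. V. Bobylev, I. M. Gamba, V. Panferov, *Moment inequalities and high-energy tails for Boltzmann equations with inelastic interactions*, J. Stat. Phys. 116 (2004).

[BM] C. Baranger, C. Mouhot, *Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials*, Rev. Mat. Iberoam. 21 (2005), 819–841.

[CL] J. A. Cañizo, B. Lods, *Exponential trend to equilibrium for the inelastic Boltzmann equation driven by a particle bath*, arXiv:1507.00440.

[DB] G. Di Blasio, *Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case*, Comm. Math. Phys. 38 (1974).

[De] L. Desvillettes, *Entropy dissipation rate and convergence in kinetic equations*, Comm. Math. Phys. 123 (1989).

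[GMM] M. P. Gualdani, S. Mischler, C. Mouhot, *Factorization for non-symmetric operators and exponential H-theorem*, arXiv:1006.5523.

[GPV] I. M. Gamba, V. Panferov, C. Villani, *On the Boltzmann equation for diffusively excited granular media*, Comm. Math. Phys. 246 (2004); arXiv:math/0302348.

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

[MM] S. Mischler, C. Mouhot, *Stability, convergence to the steady state and elastic limit for the Boltzmann equation for diffusively excited granular media*, Discrete Contin. Dyn. Syst. 24 (2009); arXiv:0712.0124.

[MM2] S. Mischler, C. Mouhot, *Stability, convergence to self-similarity and elastic limit for the Boltzmann equation for inelastic hard spheres*, Comm. Math. Phys. 288 (2009).

[Mo] C. Mouhot, *Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials*, Comm. Math. Phys. 261 (2006); arXiv:math/0605688.

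[St] A. J. Stam, *Some inequalities satisfied by the quantities of information of Fisher and Shannon*, Information and Control 2 (1959).

[Tr] I. Tristani, *Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting*, arXiv:1311.5168.
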